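\documentclass[a4paper,12pt]{article}

\usepackage{amsmath,amsfonts,amssymb,amsthm}

\newtheorem{lemma}{Lemma}[section]
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{remark}[lemma]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\Wo}{\mathring{W}^1_2}
\newcommand{\one}{\mathbf{1}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\capa}{cap}

\begin{document}

\title{Sharp estimates for the number of negative eigenvalues of two-dimensional Schr\"odinger operators}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We estimate the number of negative eigenvalues of a two-dimensional Schr\"odinger operator by the entropy of the potential, with the best possible coefficient $1/(4\pi)$. We find the optimal coefficients of both logarithmic terms in the Khuri-Martin-Wu inequality and disprove a conjecture of Chadan, Khuri, Martin and Wu. We also obtain two-sided estimates for arbitrary nonnegative potentials, and necessary and sufficient conditions for semi-classical growth and for the Weyl law.
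\end{abstract}

\section{Introduction}

Let $N_-(V)$ be the number of negative eigenvalues of $-\Delta - V$, $V \ge 0$, on $L_2(\R^d)$. For $d \ge 3$, it is controlled by $\int V^{d/2}dx$ through the Cwikel-Lieb-Rozenblum inequality. In the plane, $\int V\,dx$ provides only a lower bound (see \cite{GNY}), and an upper bound has to take into account both the local singularities of $V$ and its behaviour at infinity. Such bounds go back to M.~Solomyak \cite{Sol}; see \cite{BL, FL, GN, KS, LS0, LS, MV, Sh} for later work.

E.~Shargorodsky \cite{Sh} proved the inequality
\begin{equation}\label{KMW}
N_-(V) \le 1 + c_1 I(V) + c_2 \int_{\R^2} V(x) \ln_+|x|\,dx + c_3 \int_{\R^2} V(x)\,dx ,
\end{equation}
which had been conjectured by N.N.~Khuri, A.~Martin and T.T.~Wu \cite{KMW}. Here
$$
I(V) := \int_{\R^2} V_*(|x|) \ln_+\frac1{|x|}\,dx ,
$$
and $V_*$ is the non-increasing spherical rearrangement of $V$. The constants in \cite{Sh} are not specified. That paper asks for their best values and leaves open the conjecture of K.~Chadan, Khuri, Martin and Wu \cite{CKMW} that
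\begin{equation}\label{CKMW}
N_-(V) \le 1 + d_1 I(V) + d_2 \int_{\R^2} V(x) \ln|x|\,dx + d_3 \int_{\R^2} V(x)\,dx
\end{equation}
holds with $2\pi d_1 = 2$, $2\pi d_2 = 1$, $2\pi d_3 = 2/\sqrt3$.

Our main estimate (Theorem \ref{Ent}) is
$$
N_-(V) \le 1 + \frac1{4\pi} \int_{\R^2} V(x) \ln\frac{\pi(1+|x|^2)^2\, V(x)}{\|V\|_{L_1}}\,dx + \mathrm{const}\, \|V\|_{L_1} ,
$$
and the coefficient $1/(4\pi)$ cannot be lowered. We use it to show that \eqref{KMW} holds with some $c_3$ if and only if $2\pi c_1 \ge 1$ and $2\pi c_2 \ge 2$, and to find all admissible pairs $(d_1,d_2)$ in \eqref{CKMW} (Theorem \ref{Best}). The conjecture of \cite{CKMW} turns out to be false: the least admissible values are $2\pi d_1 = 3$, $2\pi d_2 = 2$. We do not determine the best coefficient of $\int V dx$.

The proof rests on a converse to the variational principle (Theorem \ref{Part}). If there are $N$ negative eigenvalues, then there are $N$ disjointly supported functions, each of which is close to having negative energy. No constant factor is lost in their number, and this allows us to carry over the sharp constant in Moser's inequality.

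The same method gives an estimate whose right-hand side is finite exactly when $N_-(V)$ is, a property whose absence from the known bounds is discussed in \cite[Section 9]{Sh}. Namely, $N_-(V)$ is comparable to the largest number of disjointly supported functions of negative energy (Theorem \ref{Two}). Finally, we characterise in terms of capacities the potentials for which $N_-(\alpha V) = O(\alpha)$ as $\alpha \to +\infty$, and those for which the Weyl law holds (Theorem \ref{Weyl}). This problem was solved for radial potentials in \cite{LS0} and is stated as open in general in \cite{FL}.

\section{Notation and auxiliary results}

All functions are real-valued. We write $B(x,r)$ for an open disk, $|E|$ for the Lebesgue measure of a set $E$, $\one_E$ for its indicator, and $w_E$ for the mean value of $w$ over $E$. The norm of $L_2(\R^2)$ is denoted by $\|\cdot\|$, and $\int f$ stands for $\int_{\R^2} f\,dx$. Functions defined on a subset of $\R^2$ are extended by zero. The letter $C$ denotes absolute positive constants that may change from line to line; numbered constants are absolute and fixed.

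Let $\Omega \subseteq \R^2$ be open and let $V \ge 0$ be locally integrable on $\Omega$. Set
$$
\E_V[w] := \|\nabla w\|^2 - \int V w^2 ,
$$
and let $N_-(V,\Omega)$ be the supremum of the dimensions of the subspaces of $C_0^\infty(\Omega)$ on which $\E_V$ is negative definite. We omit $\Omega$ from the notation if $\Omega = \R^2$. Since $C_0^\infty(\R^2)$ is dense in $W^1_2(\R^2) \cap L_2(\R^2, V dx)$ (truncate, cut off and mollify), $N_-(V)$ is the quantity estimated in \cite{Sh}. We will also use the decomposition
\begin{equation}\label{trunc}
V = V_k + V^{(k)} , \qquad V_k := V\, \one_{\{x :\ V(x) \le k,\ |x| \le k\}} , \quad k \in \mathbb{N} .
\end{equation}

We call a finite nonempty family of disks $D_j = B(x_j, 2r_j)$, $j = 1, \dots, n$, \emph{separated} if each $r_j$ is an integer power of $2$ and $|x_i - x_j| > r_j$ whenever $i \ne j$ and $r_i = r_j$. With such a family we associate the weight and the norms
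$$
T := \max_j\, r_j^{-2} \one_{D_j} , \qquad \|w\|_{q,T} := \Big(\int |w|^q\, T\Big)^{1/q} .
$$
A comparison of areas shows that no point lies in more than $25$ of the disks of a given radius. Summing a geometric series, we get
\begin{equation}\label{geom}
\sum_j r_j^{-s} \one_{D_j} \le 50\, T^{s/2} , \quad s = 1, 2 .
\end{equation}
Note also that $\int T \le 4\pi n$. The constants in the next two lemmas do not depend on the family. The first lemma combines a pointwise Hardy inequality (cf.\ \cite{Haj}) with Hedberg's argument \cite{Hed}, and the second uses Stampacchia's truncation method \cite{Sta}.

\begin{lemma}\label{Hardy}
Let $E_j \subseteq D_j$ be measurable sets with $|E_j| \ge |D_j|/2$, and let $q = 2$ or $q = 6$. Then
$$
\|w\|_{q,T}^2 \le C \Big(\|\nabla w\|^2 + \sum_j w_{E_j}^2\Big) , \quad \forall w \in W^1_2(\R^2) .
$$
\end{lemma}
\begin{proof}
Let $s_k := 2^{2-k} r_j$. By \cite[Lemma 7.16]{GT}, for almost every $x \in D_j$,
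$$
|w(x) - w_{E_j}| \le C \int_{D_j} \frac{|\nabla w(y)|}{|x-y|}\,dy \le C \sum_{k \ge 0} \frac1{s_k} \int_{B(x,s_k)} |\nabla w|\,dy .
$$
Let $\mathcal{M}$ be the Hardy-Littlewood maximal function of $|\nabla w|$. The $k$th term of the sum is at most
$$
C \min\{s_k \mathcal{M}(x), \|\nabla w\|\} \le C (s_k \mathcal{M}(x))^{2/q}\, \|\nabla w\|^{1-2/q} .
$$
Sum over $k$ and, for each $x$ with $T(x) > 0$, choose $j$ so that $x \in D_j$ and $T(x) = r_j^{-2}$. This gives
$$
|w|^q\, T \le C \sum_j |w_{E_j}|^q\, r_j^{-2} \one_{D_j} + C \mathcal{M}^2\, \|\nabla w\|^{q-2} .
$$
It remains to integrate and to use the maximal inequality $\|\mathcal{M}\| \le C \|\nabla w\|$.
\end{proof}

\begin{lemma}\label{Sup}
Let $\Omega$ be a bounded open set, and let $w \in \Wo(\Omega)$ be a weak solution of $-\Delta w + Tw = Tf$ in $\Omega$. Then
$$
\|w\|_{L_\infty} + \|\nabla w\| \le C \|f\|_{2,T} .
$$
\end{lemma}
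\begin{proof}
We may assume that $\|f\|_{2,T} \le 1$. Testing the equation with $w$ gives $\|w\|_{2,T} \le 1$ and $\|\nabla w\| \le 1$. Let $\tau(t) := \int_{\{w > t\}} T\,dx$, so that $\tau(1) \le 1$. Testing with $v = (w-t)_+$, $t \ge 0$, and using H\"older's inequality, we get
\begin{equation}\label{test}
\|\nabla v\|^2 + \|v\|_{2,T}^2 \le \|v\|_{2,T} \le \tau(t)^{1/3} \|v\|_{6,T} .
\end{equation}
By \eqref{geom}, $\sum_j v_{D_j}^2 \le C \|v\|_{2,T}^2$. Hence Lemma \ref{Hardy} with $E_j = D_j$ and \eqref{test} imply $\|v\|_{6,T} \le C \tau(t)^{1/3}$. Consequently,
$$
(s-t)^6\, \tau(s) \le C \tau(t)^2 , \quad s > t \ge 0 .
$$
With this $C$, let $d := 4C^{1/6}$ and $t_k := 1 + d(1 - 2^{-k})$. Induction gives $\tau(t_k) \le 2^{-6k}$, so $\tau(1+d) = 0$. Now \eqref{test} with $t = 1+d$ shows that $\nabla v = 0$, i.e.\ $w \le 1+d$. The same argument applies to $-w$.
\end{proof}

\section{A Fefferman-Phong type estimate}

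Let $K \ge 0$. We say that $w$ is \emph{$K$-critical} if
$$
\E_V[w] < K\, m_V[w] , \qquad m_V[w] := \min\Big\{\Big(\int V|w|\Big)^2 ,\ \int V w^2\Big\} .
$$
Let $P_K(V,\Omega)$ be the supremum of the number of $K$-critical functions in $C_0^\infty(\Omega)$ with pairwise disjoint supports. It is non-decreasing in $K$, $V$ and $\Omega$, and $P_0(V,\Omega) \le N_-(V,\Omega)$. By monotone convergence, $N_-(V,\Omega)$ and $P_K(V,\Omega)$ are the limits of the same quantities for $V_k$ and $\Omega \cap B(0,k)$.

\begin{theorem}\label{Part}
There exists a constant $K_0 > 0$ such that for every open set $\Omega \subseteq \R^2$,
$$
N_-(V,\Omega) \le P_{K_0}(V,\Omega) , \quad \forall V \ge 0 .
$$
\end{theorem}

It is essential in the next lemma that $C_1$ does not depend on $K$.

\begin{lemma}\label{Stop}
Let $V \ge 0$ be bounded and have bounded support, let $K \ge 0$, and suppose that $1 \le P_K(V,\Omega) < \infty$. Then there exist a separated family of $n \le P_K(V,\Omega)$ disks and finitely many functions $\varphi_\nu \in C^\infty(\R^2)$ such that
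\begin{equation}\label{pu}
\sum_\nu \varphi_\nu^2 = 1 , \qquad \sum_\nu |\nabla\varphi_\nu|^2 \le C_1 T , \qquad \sum_\nu |\Delta\varphi_\nu|^2 \le C_1 T^2 ,
\end{equation}
and, for all $u \in \Wo(\Omega)$,
\begin{gather}
\E_V[\varphi_\nu u] \ge K\, m_V[\varphi_\nu u] , \quad \forall \nu , \label{good} \\
K \sum_\nu m_V[\varphi_\nu u] \le \E_V[u] + C_1 \|u\|_{2,T}^2 . \label{IMS}
\end{gather}
\end{lemma}
\begin{proof}
Suppose $x_i$ and $r_i$ have been chosen for $i < j$, and let
$$
\Omega_j := \Omega \setminus \bigcup_{i<j} \overline{B(x_i,r_i)} .
$$
If $C_0^\infty(\Omega_j)$ contains no $K$-critical function, stop and set $n := j-1$. Otherwise, let $r_j$ be the least integer power of $2$ for which there is a $K$-critical $w_j \in C_0^\infty(\Omega_j)$ with $\operatorname{diam} \supp w_j \le r_j$, and take any $x_j \in \supp w_j$. The least power exists. Indeed, a $K$-critical function satisfies $\|\nabla w\|^2 < (1+K) \|V\|_{L_\infty} \|w\|^2$, so the diameter of its support is bounded below by Friedrichs' inequality.

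Since $\supp w_j \subseteq \overline{B(x_j,r_j)}$, the functions $w_j$ have disjoint supports, and the process stops with $1 \le n \le P_K(V,\Omega)$. Since $|x_i - x_j| > r_i$ for $i < j$, the family $D_j = B(x_j,2r_j)$ is separated.

Cover each $\overline{B(x_j,r_j)}$ by at most $C$ open disks of radius $r_j/8$ centred in it. List all these disks as $B(y_\nu,s_\nu)$, $\nu = 1, \dots, L$, in such a way that the corresponding index $j = j(\nu)$ is non-decreasing. Fix $\vartheta \in C_0^\infty(B(0,2))$ equal to $\pi/2$ on $B(0,1)$, let $\vartheta_\nu(x) := \vartheta((x-y_\nu)/s_\nu)$, and set
$$
\varphi_\nu := \sin\vartheta_\nu \prod_{\kappa<\nu} \cos\vartheta_\kappa , \quad \nu \le L , \qquad \varphi_{L+1} := \prod_{\kappa \le L} \cos\vartheta_\kappa .
$$
The vector $\varphi = (\varphi_\nu)$ equals $\Phi_L(\vartheta_1, \dots, \vartheta_L)$, where $\Phi_0 = 1$ and
$$
\Phi_L(t_1, \dots, t_L) = \big(\sin t_1,\ \cos t_1\, \Phi_{L-1}(t_2, \dots, t_L)\big) .
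$$
By induction, $|\Phi_L| = 1$ and every partial derivative of $\Phi_L$, of any order, has Euclidean norm at most $1$. Hence
$$
|\nabla\varphi| \le \sum_\nu |\nabla\vartheta_\nu| , \qquad |\Delta\varphi| \le \sum_\nu |\Delta\vartheta_\nu| + \Big(\sum_\nu |\nabla\vartheta_\nu|\Big)^2 .
$$
Since $\supp\vartheta_\nu \subset D_{j(\nu)}$, \eqref{pu} follows from \eqref{geom}.

Let $u \in C_0^\infty(\Omega)$, $\nu \le L$ and $j = j(\nu)$. The function $\varphi_\nu$ vanishes near $\overline{B(x_i,r_i)}$ for every $i < j$. So $\varphi_\nu u \in C_0^\infty(\Omega_j)$, and its support has diameter at most $r_j/2$. By the choice of $r_j$, it is not $K$-critical. Neither is $\varphi_{L+1} u \in C_0^\infty(\Omega_{n+1})$. This proves \eqref{good} for smooth $u$, and the general case follows by continuity. Finally, \eqref{IMS} follows from \eqref{pu}, \eqref{good} and the IMS localisation formula
$$
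\sum_\nu \E_V[\varphi_\nu u] = \E_V[u] + \int u^2 \sum_\nu |\nabla\varphi_\nu|^2 .
$$
\end{proof}

\begin{proof}[Proof of Theorem \ref{Part}]
We may assume that $\Omega$ and $V$ are bounded. Fix $K > 0$. If $P_K(V,\Omega) = 0$, then $N_-(V,\Omega) = 0$, so we may also assume that $1 \le P_K(V,\Omega) < \infty$ and apply Lemma \ref{Stop}. It is sufficient to show that $N_-(V,\Omega) > n$ forces $K$ to be less than an absolute constant.

Equip $\Wo(\Omega)$ with the inner product
$$
a(u,v) := \int \nabla u \cdot \nabla v + \sum_{j=1}^n u_{D_j} v_{D_j} .
$$
If $N_-(V,\Omega) > n$, there is a function of negative energy with zero mean over each $D_j$. So the supremum of $\int V u^2 / a(u,u)$ exceeds $1$. By Rellich's theorem, it is attained at some $u$, and
\begin{equation}\label{EL}
a(u,v) = \theta \int V u v , \quad \forall v \in \Wo(\Omega) ,
\end{equation}
with $0 < \theta < 1$. In particular, $\E_V[u] < 0$, and \eqref{IMS} gives
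\begin{equation}\label{upper}
K X < C_1 \|u\|_{2,T}^2 , \qquad X := \sum_\nu m_V[\varphi_\nu u] .
\end{equation}

We prove an opposite inequality by duality. Define $h \in \Wo(\Omega)$ by $a(h,v) = \int T u v$, $\forall v \in \Wo(\Omega)$. Lemma \ref{Hardy} gives $\|h\|_{2,T}^2 \le C a(h,h) \le C \|u\|_{2,T} \|h\|_{2,T}$, whence
\begin{equation}\label{hbound}
\|h\|_{2,T}^2 + a(h,h) \le C \|u\|_{2,T}^2 .
\end{equation}
We have $-\Delta h = Tu - \sigma$ in $\Omega$, where $\sigma := \sum_j h_{D_j} |D_j|^{-1} \one_{D_j}$. Therefore $h_\nu := \varphi_\nu h$ satisfies
$$
-\Delta h_\nu + T h_\nu = F_\nu := \varphi_\nu (Tu + Th - \sigma) - 2\nabla\varphi_\nu \cdot \nabla h - h \Delta\varphi_\nu .
$$
By \eqref{pu}, and by \eqref{geom} and the Cauchy-Schwarz inequality applied to $\sigma$,
$$
\sum_\nu F_\nu^2 \le C\, T \Big(T u^2 + T h^2 + |\nabla h|^2 + \sum_j h_{D_j}^2 |D_j|^{-1} \one_{D_j}\Big) .
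$$
Thus $F_\nu = T f_\nu$, where $\sum_\nu \|f_\nu\|_{2,T}^2 \le C \|u\|_{2,T}^2$ by \eqref{hbound}. Lemma \ref{Sup} now gives
$$
\sum_\nu b_\nu^2 \le C_2 \|u\|_{2,T}^2 , \qquad b_\nu := \|h_\nu\|_{L_\infty} + \|\nabla h_\nu\| .
$$
Applying \eqref{good} to $h$, we see that $\int V h_\nu^2 \le \|\nabla h_\nu\|^2$. So $|\int V \varphi_\nu u\, h_\nu|$ is bounded both by $b_\nu \int V|\varphi_\nu u|$ and by $b_\nu (\int V \varphi_\nu^2 u^2)^{1/2}$. Using \eqref{EL}, we get
$$
\|u\|_{2,T}^2 = a(h,u) = \theta \sum_\nu \int V \varphi_\nu u\, h_\nu \le \sum_\nu m_V[\varphi_\nu u]^{1/2}\, b_\nu \le (C_2 X)^{1/2} \|u\|_{2,T} .
$$
Hence $\|u\|_{2,T}^2 \le C_2 X$, and \eqref{upper} becomes $KX < C_1 C_2 X$. This is impossible for $K = K_0 := C_1 C_2$.
\end{proof}

\begin{remark}
{\rm Counting eigenvalues by means of minimal cubes on which the potential is large goes back to C.~Fefferman and D.H.~Phong \cite{Fef}; see also R.~Kerman and E.~Sawyer \cite{KeS}. Those estimates, like the covering arguments in \cite{FL, Sol}, lose constant factors in the number of eigenvalues or in the coupling. In Theorem \ref{Part}, the number is preserved, and the relative loss in the coupling for a function $w$ is at most $K_0 \int_{\supp w} V dx$. Disjointly supported functions with small Rayleigh quotients are constructed on graphs, by a different method, in \cite{LGT}.}
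\end{remark}

\section{A Moser type estimate}

Moser's inequality \cite{Mos} states that there is a constant $C_3$ such that
\begin{equation}\label{Moser}
\int_S e^{4\pi w^2} dx \le C_3 |S|
\end{equation}
for every bounded open $S \subset \R^2$ and every $w \in \Wo(S)$ with $\|\nabla w\| \le 1$. Let
$$
\omega(x) := \frac1{\pi(1+|x|^2)^2} , \qquad \omega(S) := \int_S \omega\,dx .
$$
Stereographic projection identifies $\omega\,dx$ with the normalised area measure on the sphere and preserves the Dirichlet integral.

\begin{theorem}\label{Ent}
There exists a constant $C_4$ with the following properties. If $V \ge 0$ and $0 < M := \int V < \infty$, then
\begin{equation}\label{EntPlane}
N_-(V) \le 1 + \frac1{4\pi} \int_{\R^2} V \ln\frac{V}{M\omega}\,dx + C_4 M .
\end{equation}
If, in addition, $V$ vanishes outside an open set $\Omega$ of finite measure, then
\begin{equation}\label{EntDom}
N_-(V,\Omega) \le \frac1{4\pi} \int_\Omega V \ln\frac{|\Omega|\, V}{M}\,dx + C_4 M .
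\end{equation}
Neither estimate holds with a coefficient smaller than $1/(4\pi)$, whatever the value of $C_4$.
\end{theorem}
\begin{proof}
Let $\Omega = \R^2$ and $p = \omega$ in the first case, and let $p = |\Omega|^{-1}\one_\Omega$ in the second. Take any integer $N$ with $1 \le N \le N_-(V,\Omega)$. Theorem \ref{Part} provides $K_0$-critical functions $w_1, \dots, w_N \in C_0^\infty(\Omega)$ with disjoint supports. Normalise them by $\|\nabla w_j\| = 1$, and set $S_j := \{w_j \ne 0\}$, $\mu_j := \int_{S_j} V dx$. Since $m_V[w_j] \le \mu_j \int V w_j^2$, we have
$$
\int V w_j^2 > \frac1{1 + K_0\mu_j} \ge 1 - K_0 \mu_j .
$$
Let $J \subseteq \{1, \dots, N\}$ and $g := 4\pi \sum_{j \in J} w_j^2$. Then $\operatorname{card} J \le \frac1{4\pi} \int V g + K_0 M$. Apply Young's inequality $sg \le s \ln s - s + e^g$ with $s = V/(Mp)$, multiply by $Mp$ and integrate over $\Omega$. Since $\int p = 1$ and the sets $S_j$ are disjoint, we obtain
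\begin{equation}\label{Gibbs}
\operatorname{card} J \le \frac1{4\pi} \int_\Omega V \ln\frac{V}{Mp}\,dx + \frac{M}{4\pi} \sum_{j \in J} \int_{S_j} e^{4\pi w_j^2}\, p\,dx + K_0 M .
\end{equation}
The first integral is well defined, as the negative part of its integrand is at most $Mp/e$.

In the second case, take $J = \{1, \dots, N\}$. The sum in \eqref{Gibbs} is at most $C_3$ by \eqref{Moser}, and \eqref{EntDom} follows.

In the first case, let $J$ consist of all indices except one for which $\omega(S_j)$ is largest. Then $\omega(S_j) \le 1/2$ for $j \in J$. Symmetrisation on the sphere does not increase the Dirichlet integral (see \cite[Chapter 7]{Bae}). So there is a radial function $\tilde w_j$, equimeasurable with $|w_j|$ with respect to $\omega\,dx$, such that $\|\nabla \tilde w_j\| \le 1$ and $\tilde w_j$ vanishes outside $B(0,R)$, where $R^2/(1+R^2) = \omega(S_j)$. Since $R \le 1$ and $\omega \le 1/\pi$, \eqref{Moser} gives
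$$
\int_{S_j} e^{4\pi w_j^2}\, \omega\,dx = \int_{B(0,R)} e^{4\pi \tilde w_j^2}\, \omega\,dx \le C_3 R^2 \le 2C_3\, \omega(S_j) .
$$
Hence the sum in \eqref{Gibbs} is at most $2C_3$, and both estimates hold with $C_4 = K_0 + C_3/(2\pi)$. The optimality of $1/(4\pi)$ is proved in Remark \ref{Opt}.
\end{proof}

\begin{remark}
{\rm R.L.~Frank and A.~Laptev \cite{FL} proved that $N_-(V,\Omega)$ is at most an absolute constant times Solomyak's norm
$$
\sup\Big\{\int_\Omega V g\,dx :\ \int_\Omega (e^{|g|} - 1 - |g|)\,dx \le |\Omega|\Big\} .
$$
Taking $g = \ln_+(|\Omega| V/M)$ and $g = 1$, one sees that \eqref{EntDom} implies their estimate. Extensions of \eqref{Moser} in a different direction, to orthonormal families, are studied in \cite{ANN, NT}.}
\end{remark}

\section{The Chadan-Khuri-Martin-Wu conjecture}

In this section, we consider all $V \ge 0$ for which $I(V)$ and $\int V \ln(2+|x|)$ are finite. By the Hardy-Littlewood rearrangement inequality,
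\begin{equation}\label{HL}
\int V \ln_+\frac1{|x|} \le I(V) ,
\end{equation}
so all terms in \eqref{KMW} and \eqref{CKMW} are finite.

\begin{theorem}\label{Best}
i) Estimate \eqref{KMW} holds for all such $V$, with some constant $c_3$, if and only if
$$
2\pi c_1 \ge 1 \quad \mbox{and} \quad 2\pi c_2 \ge 2 .
$$

ii) Estimate \eqref{CKMW} holds for all such $V$, with some constant $d_3$, if and only if
$$
2\pi (d_1 - d_2) \ge 1 \quad \mbox{and} \quad 2\pi d_2 \ge 2 .
$$

These conditions remain necessary if $V$ is required to be bounded and compactly supported and the term $1$ is replaced by any other constant.
\end{theorem}
\begin{proof}
\emph{Sufficiency.} Let $M := \int V > 0$. As in \cite[Lemma 4.1]{Sh}, we use Chebyshev's inequality $V_*(r) \le M/(\pi r^2)$. It gives
\begin{equation}\label{Cheb}
\int V \ln_+\frac{\pi V}{M} = \int V_*(|x|) \ln_+\frac{\pi V_*(|x|)}{M} \le 2 I(V) .
\end{equation}
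Since $\ln(1+|x|^2) \le 2\ln_+|x| + \ln 2$, \eqref{EntPlane} implies
$$
N_-(V) \le 1 + \frac1{2\pi}\, I(V) + \frac1\pi \int V \ln_+|x| + \Big(C_4 + \frac{\ln 2}{2\pi}\Big) M .
$$
This settles i). For ii), note that if $d_2 \ge 0$, then by \eqref{HL},
$$
d_1 I(V) + d_2 \int V \ln|x| \ge (d_1 - d_2) I(V) + d_2 \int V \ln_+|x| .
$$

\emph{Necessity.} For large $L$, let $\gamma_L$ be the continuous function on $\R$ that vanishes outside $[\sqrt L, L^2]$, equals $1$ on $[L,2L]$, and is linear on the two remaining intervals. The functions $g_L^\pm(x) := \gamma_L(\pm\ln|x|)$ satisfy
$$
\|\nabla g_L^\pm\|^2 = \frac{2\pi}{L - \sqrt L} + \frac{2\pi}{L^2 - 2L} = \frac{2\pi + o(1)}{L} \quad \mbox{as } L \to \infty .
$$
Fix $n \in \mathbb{N}$ and $\eps > 0$, and let $L_1 = L$, $L_{j+1} = L_j^5$. The functions $\gamma_{L_1}, \dots, \gamma_{L_n}$ have disjoint supports.

Let $y_j := (2e^{L_j}, 0)$ and
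$$
V := (1+\eps) \sum_{j=1}^n \frac1{L_j}\, \one_{B(y_j,1)} , \qquad f_j(x) := \Big(1 - \frac{\ln_+|x - y_j|}{L_j}\Big)_+ .
$$
Then $\|\nabla f_j\|^2 = 2\pi/L_j$, and $g_{L_j}^+ = 1$ on $\supp f_j$. So the functions $w_j := (f_j + g_{L_j}^+)/2$ have disjoint supports, $w_j = 1$ on $B(y_j,1)$, and
$$
\|\nabla w_j\|^2 = \frac{\pi + o(1)}{L_j} , \qquad \int V w_j^2 \ge \frac{(1+\eps)\pi}{L_j} .
$$
Hence $N_-(V) \ge n$ for large $L$. On the other hand, as $L \to \infty$,
$$
\int V \to 0 , \qquad I(V) \le \frac\pi2 \|V\|_{L_\infty} \to 0 , \qquad \int V \ln|x| = \int V \ln_+|x| \to (1+\eps)\pi n .
$$
Thus \eqref{KMW} implies $n \le \mathrm{const} + (1+\eps)\pi c_2 n$. Letting $n \to \infty$ and $\eps \to 0$, we get $\pi c_2 \ge 1$. In the same way, \eqref{CKMW} implies $\pi d_2 \ge 1$.

Now take the non-increasing radial potential
\begin{equation}\label{Ex2}
V := (1+\eps) \sum_{j=1}^n \frac{2e^{2L_j}}{L_j}\, \one_{B(0,\,e^{-L_j})} .
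\end{equation}
Since $g_{L_j}^- = 1$ for $e^{-2L_j} \le |x| \le e^{-L_j}$, we have
$$
\int V (g_{L_j}^-)^2 \ge (1+\eps)(1 - e^{-2L_j})\, \frac{2\pi}{L_j} .
$$
Hence $N_-(V) \ge N_-(V, B(0,1)) \ge n$ for large $L$. This time $\int V \to 0$, $\int V \ln_+|x| = 0$, and
$$
I(V) = -\int V \ln|x| = 2\pi(1+\eps) \sum_{j=1}^n \frac{L_j + 1/2}{L_j} \to 2\pi(1+\eps) n .
$$
As above, it follows that $2\pi c_1 \ge 1$ and $2\pi(d_1 - d_2) \ge 1$.
\end{proof}

\begin{remark}\label{Opt}
{\rm For the potential \eqref{Ex2}, the integrals in \eqref{EntPlane} and in \eqref{EntDom} with $\Omega = B(0,1)$ are at most $2I(V) + 2M\ln 2$, by \eqref{Cheb}. This tends to $4\pi(1+\eps)n$ as $L \to \infty$, which proves the last claim of Theorem \ref{Ent}.}
\end{remark}

\begin{remark}
{\rm Three weak wells of unit radius already refute the conjecture of \cite{CKMW}. For the first potential in the proof with $n = 3$ and $\eps = 1/6$, one has $N_-(V) \ge 3$, while the conjectured bound tends to $11/4$. The value $2\pi d_2 = 1$ was suggested by radial potentials. It is too small because a circle of large radius $R$ has capacity about $2\pi/\ln R$ relative to the unit disk, whereas a unit disk at distance $R$ has only half of that.}
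\end{remark}

\section{Two-sided estimates}

A \emph{condenser} is a pair $(F,O)$, where $O \subseteq \R^2$ is open and $F \subset O$ is compact. Its capacity is
$$
\capa(F,O) := \inf\{\|\nabla w\|^2 :\ w \in C_0^\infty(O) ,\ w \ge 1 \mbox{ on } F\} .
$$
Let $Q(V)$ be the supremum of the number of condensers $(F_j,O_j)$ such that the sets $O_j$ are pairwise disjoint and $\int_{F_j} V dx > \capa(F_j,O_j)$. The lower estimates in the next theorem are the standard ones (cf.\ \cite{GNY} and \cite[Theorem 9.1]{Sh}). Note that there is no change of the coupling in \eqref{TwoP}.

\begin{theorem}\label{Two}
There exist constants $C_5, C_6$ such that for all $V \ge 0$,
\begin{gather}
P_0(V) \le N_-(V) \le C_5\, P_0(V) , \label{TwoP} \\
Q(V) \le N_-(V) \le Q(C_6 V) . \label{TwoQ}
\end{gather}
\end{theorem}
\begin{proof}
Clearly, $Q(V) \le P_0(V) \le N_-(V)$. According to Maz'ya's capacitary inequality \cite[Section 2.3]{Maz}, if $4\int_F V dx \le \capa(F,O)$ for all compact $F \subset O$, then $\E_V \ge 0$ on $C_0^\infty(O)$. Applying this to disjoint neighbourhoods of the supports of test functions, we get $P_0(V) \le Q(4V)$. Since $m_V[w] \le \int V w^2$, Theorem \ref{Part} gives
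$$
N_-(V) \le P_0((1+K_0)V) \le Q(4(1+K_0)V) .
$$

It remains to prove that $P_{K_0}(V) \le C_5 P_0(V)$. We may assume that $V \ne 0$ is bounded and has bounded support, and that $P_0(V) < \infty$. For every disk, there are compactly supported functions $f$ equal to $1$ on it with arbitrarily small $\|\nabla f\|$. In particular, $P_0(V) \ge 1$. Apply Lemma \ref{Stop} with $K = 0$, so that $n \le P_0(V)$. Let $v \in W^1_2(\R^2)$ have compact support. Substitute $u = f + v$ in \eqref{IMS}, where $f = 1$ on a disk containing the supports of $V$, $T$ and $v$, and let $\|\nabla f\| \to 0$. Since $\int T \le 4\pi n$, we obtain
\begin{equation}\label{one}
\int V + 2\int V v \le \E_V[v] + 2C_1 \|v\|_{2,T}^2 + 8\pi C_1 n .
\end{equation}
Taking $v = 0$ gives $\int V \le 8\pi C_1 n$.

Let $w_k$ be finitely many $K_0$-critical functions with disjoint supports, and let $O_k$ be disjoint bounded open neighbourhoods of these supports. Discard those $k$ for which $\int_{O_k} V dx > 1$ or $|O_k \cap D_j| > |D_j|/2$ for some $j$. There are at most $(8\pi C_1 + 1)n$ of them. We need to show that the number $\ell$ of the remaining indices is at most $Cn$.

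For each remaining $k$, maximise
$$
\Big(\int V v^2 + K_0 \Big(\int V v\Big)^2\Big) \Big/\, \|\nabla v\|^2
$$
over $\Wo(O_k) \setminus \{0\}$. The choice $v = |w_k|$ shows that the maximum exceeds $1$. It is attained at some $v_k \ge 0$, which we normalise by $\int V v_k = 1$. Then $\E_V[v_k] < K_0$ and
$$
-\Delta v_k = \theta_k V (v_k + K_0) \ \mbox{ in } O_k , \qquad 0 < \theta_k < 1 .
$$
The norm of the right-hand side in $L_1(O_k)$ is at most $1 + K_0$. Let $h \in \Wo(O_k)$ solve $-\Delta h = T v_k$. Lemma \ref{Hardy} with $E_j = D_j \setminus O_k$ gives $\|h\|_{2,T}^2 \le C \|\nabla h\|^2 \le C \|v_k\|_{2,T} \|h\|_{2,T}$. So Lemma \ref{Sup}, applied to $-\Delta h + Th = T(v_k + h)$, gives $\|h\|_{L_\infty} \le C \|v_k\|_{2,T}$. Hence
$$
\|v_k\|_{2,T}^2 = \int \nabla h \cdot \nabla v_k \le (1+K_0) \|h\|_{L_\infty} \le C \|v_k\|_{2,T} ,
$$
i.e.\ $\|v_k\|_{2,T} \le C$. Now \eqref{one} with $v = t \sum_k v_k$ yields $2t\ell \le C t^2 \ell + 8\pi C_1 n$. Choosing $t = 1/C$ completes the proof.
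\end{proof}

\section{Semi-classical behaviour}

For bounded compactly supported $V \ge 0$, the Weyl law
\begin{equation}\label{WeylLaw}
\lim_{\alpha \to +\infty} \alpha^{-1} N_-(\alpha V) = \frac1{4\pi} \int V
\end{equation}
is classical, both in $\R^2$ and with the Dirichlet condition in a disk outside which $V$ vanishes (see, e.g., \cite{BL, FL}). It may fail for $V \in L_1(\R^2)$ (see \cite{BL}). The criteria in \cite{LS0, LS} and \cite[Section 9]{Sh} assume that $V$ is radial or that its non-radial part has a certain integrability. No such assumption is made below.

\begin{theorem}\label{Weyl}
i) Let $V \ge 0$ and $q > 0$. Then $N_-(\alpha V) = O(\alpha^q)$ as $\alpha \to +\infty$ if and only if $Q(\alpha V) = O(\alpha^q)$.

ii) Let $0 \le V \in L_1(\R^2)$. Then \eqref{WeylLaw} holds if and only if
\begin{equation}\label{crit}
\lim_{k \to \infty}\ \limsup_{\alpha \to +\infty}\ \alpha^{-1} Q(\alpha V^{(k)}) = 0
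\end{equation}
(see \eqref{trunc}).
\end{theorem}
\begin{proof}
Part i) follows from \eqref{TwoQ}. Let $\delta(W) := \limsup_{\alpha \to +\infty} \alpha^{-1} N_-(\alpha W)$, so that $\delta(tW) = t\delta(W)$ for $t > 0$. The sequence $\delta(V^{(k)})$ is non-increasing; let $\delta_\infty$ be its limit. By \eqref{TwoQ}, condition \eqref{crit} is equivalent to $\delta_\infty = 0$. If it holds, \eqref{WeylLaw} follows from the Weyl law for $V_k$ and the variational inequalities
$$
N_-(\alpha V_k) \le N_-(\alpha V) \le N_-\Big(\frac{\alpha V_k}{1-\eps}\Big) + N_-\Big(\frac{\alpha V^{(k)}}{\eps}\Big) , \quad 0 < \eps < 1 ,
$$
on letting $\alpha \to +\infty$, then $k \to \infty$, then $\eps \to 0$. For the converse, it is sufficient to prove that
\begin{equation}\label{excess}
\delta(V) \ge \frac1{4\pi} \int V + \frac{\delta_\infty}{6}\, .
\end{equation}

Fix $k$ and $\eps \in (0,1/3)$, and let $l \ge k$, $\alpha \ge 1$. Take any finite-dimensional subspace $\mathcal{L}_2 \subset C_0^\infty(\R^2)$ on which $\alpha \int V^{(l)} v^2 \ge 6 \|\nabla v\|^2$. Let $\Omega$ be a disk containing $B(0,k+2)$ and the supports of the elements of $\mathcal{L}_2$, and equip $\Wo(\Omega)$ with the norm $\|\nabla u\|$. Let $\mathcal{L} \subset \Wo(\Omega)$ be spanned by the eigenfunctions of $-\Delta u = \lambda V_k u$ with $\lambda < \alpha/(1+3\eps)$. Then
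$$
\dim \mathcal{L} \ge N_-\Big(\frac{\alpha V_k}{1+3\eps},\, B(0,k)\Big) = \frac{\alpha}{4\pi(1+3\eps)} \int V_k + o(\alpha) .
$$
Expanding in eigenfunctions and using $V_k \le k$, one gets $\int_\Omega |\Delta u|^2 dx \le k\alpha \|\nabla u\|^2$ for $u \in \mathcal{L}$.

Let $\mathcal{L}'$ consist of those $u \in \mathcal{L}$ that are orthogonal in $L_2(B(0,k+1))$ to the first $\lceil \eps\alpha \rceil$ Neumann eigenfunctions of that disk. On $\mathcal{L}'$, we have $\alpha \int_{B(0,k+1)} u^2 dx \le C_{k,\eps} \|\nabla u\|^2$, where $C_{k,\eps}$ denotes constants depending only on $k$ and $\eps$. The interior estimate
$$
u(x)^2 \le C \int_{B(x,\alpha^{-1/2})} \big(\alpha u^2 + \alpha^{-1} |\Delta u|^2\big)\,dy
$$
shows that $u(x)^2 \le C_{k,\eps} \|\nabla u\|^2$ for $u \in \mathcal{L}'$ and $|x| \le k$. Since $u$ is harmonic in the rest of $\Omega$, this holds everywhere. Therefore $\sum_i e_i(x)^2 \le C_{k,\eps}$ for an orthonormal basis $(e_i)$ of $\mathcal{L}'$, and the trace of the form $\alpha \int V^{(l)} u^2$ on $\mathcal{L}'$ is at most $C_{k,\eps}\, \alpha \int V^{(l)}$. Choose $l$, depending only on $V$, $k$ and $\eps$, so that this is at most $\eps^2 \alpha$. Then there is a subspace $\mathcal{L}_1 \subseteq \mathcal{L}'$ of codimension at most $\eps\alpha$ on which $\alpha \int V^{(l)} u^2 \le \eps \|\nabla u\|^2$. In particular, $\mathcal{L}_1 \cap \mathcal{L}_2 = \{0\}$.

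Let $w = u + v$, $u \in \mathcal{L}_1$, $v \in \mathcal{L}_2$, and let $\Pi$ be the orthogonal projection onto $\mathcal{L}$. The distance from $w$ to $\mathcal{L}$ is at most $\|\nabla v\|$, so
$$
\alpha \int V_k w^2 \ge (1+3\eps) \|\nabla \Pi w\|^2 \ge (1+3\eps) \big(\|\nabla w\|^2 - \|\nabla v\|^2\big) .
$$
Also, $w^2 \ge v^2/2 - u^2$ implies
$$
\alpha \int V^{(l)} w^2 \ge 3\|\nabla v\|^2 - \eps \|\nabla u\|^2 \ge (3 - 2\eps) \|\nabla v\|^2 - 2\eps \|\nabla w\|^2 .
$$
Adding these inequalities, we get $\alpha \int V w^2 \ge (1+\eps) \|\nabla w\|^2$. Hence $N_-(\alpha V) \ge \dim\mathcal{L}_1 + \dim\mathcal{L}_2$, and
$$
N_-(\alpha V) \ge \frac{\alpha}{4\pi(1+3\eps)} \int V_k - 2\eps\alpha + N_-\big(\alpha V^{(l)}/6\big) + o(\alpha) .
$$
Divide by $\alpha$, take the upper limit and use $\delta(V^{(l)}) \ge \delta_\infty$. Letting $\eps \to 0$ and $k \to \infty$ gives \eqref{excess}.
\end{proof}

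\section{Concluding remarks}

Estimate \eqref{EntPlane} implies \eqref{KMW}, and hence the equivalent Orlicz norm estimate of \cite[Theorem 3.1]{Sh}. It does not replace the estimates of \cite{GN, LS, Sol} and \cite[Theorems 6.1 and 7.1]{Sh}, which remain finite for some potentials of infinite entropy. The right-hand side of \eqref{TwoP}, on the other hand, is at most $C_5$ times any valid upper bound for $N_-(V)$. The price is that $P_0(V)$ and $Q(V)$ are defined by extremal problems over disjoint sets and not by explicit integrals.

Our proof gives no useful numerical value of $C_4$, and the best coefficient of $\int V$ in \eqref{EntPlane}, \eqref{KMW} and \eqref{CKMW} remains unknown. In \eqref{EntPlane}, it is at least $3/(8\pi)$. Indeed, the potential $V = 8\pi(1+\eps)\omega$ corresponds to the constant $2(1+\eps)$ on the unit sphere, so $N_-(V) \ge 4$, while the logarithmic term vanishes.

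\end{document}
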